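\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\def\C{\mathbb C}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Y{\mathcal Y}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\Pol{\mathcal P}
\def\eps{\varepsilon}
\def\br{\langle\eta\rangle}
\def\lp{\mathbin{\#}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tind}{t-ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}

\title{Reduction to elliptic systems of variable order}
\author{Claude}
\date{Autonomous unpublished manuscript}

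\begin{abstract}
Krainer and Mendoza proved a Fredholm theorem and an index theorem for systems that are elliptic with respect to orders prescribed by bundle endomorphisms. We show that no orders need to be prescribed. On a closed manifold, every system of type $(\rho,\delta)$, $1-\rho\le\delta<\rho$, that has a parametrix of that type, with any loss of derivatives, becomes elliptic of variable order after stabilization and elementary row operations. A single scalar order function on the cotangent bundle suffices, and the system determines it up to the natural equivalence. The Fredholm theorem and the index theorem extend to all these systems, and $K(T^*\Y)$ classifies them up to stable homotopy.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to show that ellipticity of variable order is, up to Gaussian elimination, the only way in which a system on a closed manifold $\Y$ can have a parametrix in H\"ormander's calculus. We first recall the theory that leads to this statement.

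Krainer and Mendoza \cite{KM} consider vector bundles $E_j\to\Y$ with endomorphisms $a_j\in C^\infty(\Y;\End(E_j))$, $j=1,2$. An operator belongs to their class $\Psi^m_{1,\delta}(\Y;(E_1,a_1),(E_2,a_2))$ if its symbol $p$, taken in frames adapted to the $a_j$, satisfies
\[
\br^{a_2(y)}p(y,\eta)\br^{-a_1(y)}\in S^m_{1,\delta},
\]
and it is elliptic if this product is elliptic of order $m$. Constant diagonal $a_j$ give the systems of Douglis and Nirenberg. Krainer and Mendoza prove that ellipticity is equivalent to the Fredholm property in the associated Sobolev spaces, and that the Atiyah--Singer formula holds if there is a twisted homogeneous principal symbol \cite[Theorems 7.6 and 7.9]{KM}.

Suitable orders need not exist, even for an invertible system. On the circle let $D_+$ be $D_y$ followed by the projection onto the positive frequencies, and let
\begin{equation}\label{Circle}
P=\begin{pmatrix}1&0\\D_+&1\end{pmatrix}
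\begin{pmatrix}1&e^{iy}D_+\\0&1\end{pmatrix}.
\end{equation}
This operator has a pseudodifferential inverse, but it is not elliptic for any choice of $a_1$, $a_2$ and $m$. Its total symbol is invertible for large $|\eta|$, and the Atiyah--Singer formula applied to that symbol gives the wrong index (Example~\ref{CircleExample}).

Two row operations turn \eqref{Circle} into the identity. Our main result, the Normal Form Theorem~\ref{NormalForm}, says that row operations always restore ellipticity if variable orders are admitted. Call a square matrix of pseudodifferential operators \emph{elementary} if it differs from the identity in one off-diagonal entry, of any order. Let $1-\rho\le\delta<\rho\le1$, and suppose that $P\in\Psi^m_{\rho,\delta}(\Y;E_1,E_2)$ has a two-sided parametrix in $\Psi^{m'}_{\rho,\delta}$, with no relation between $m$ and $m'$. Then there are a bundle $F$ with $E_2\oplus F\cong\Y\times\C^N$ and a finite product $U$ of elementary matrices such that
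\begin{equation}\label{NF}
U\circ(P\oplus1_F)=\diag(\Lambda^\mu,1,\dots,1)\circ P_0 .
\end{equation}
Here $P_0$ is elliptic of order zero, and $\Lambda^\mu$ is a scalar operator of real variable order $\mu(y,\eta)$. The type of the factors can be taken as close to $(\rho,\delta)$ as one likes.

Both factors on the right of \eqref{NF} carry an invariant of $P$. The weight $\br^\mu$ is unique up to a factor bounded above and below, so variable orders cannot be avoided. The class $[\sigma(P_0)]\in K(T^*\Y)$ is unique as well. It determines $P$ up to stable homotopy, and its topological index is $\ind(P)$. For the elliptic systems of \cite{KM} one finds $\mu=\operatorname{Re}(\tr(a_1+m)-\tr a_2)$, and the class is that of the twisted homogeneous principal symbol when there is one.

\medskip
In Section~\ref{sec-almost} we treat operators that lose only a small fraction of a derivative. For these, \eqref{NF} comes from the Gram--Schmidt process. An arbitrary loss is easily divided into many small ones, but the intermediate objects are then modules over the calculus that do not come from vector bundles. The main work is to resolve such modules by free ones with almost no loss of order. Its local basis is a division theorem for polynomials with uniform bounds, proved in Section~\ref{sec-division}. In Section~\ref{sec-modules} we construct the resolutions and show that they can be stopped after $2\dim\Y+1$ steps. Section~\ref{sec-row} converts them into row operations. Uniqueness of the order is proved in Section~\ref{sec-order} by localizing the calculus to a skew field. Section~\ref{sec-Fredholm} contains the Fredholm Theorem~\ref{Fredholm}, the Index Theorem~\ref{Index}, and the comparison with \cite{KM}.

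Some comments on earlier work and on scope are in order. First, scalar operators of variable order are classical \cite{Unterberger}, and H\"ormander proved the index formula for hypoelliptic systems whose symbol is invertible and slowly varying, see \cite{HoIndex} and \cite[Section 19.5]{Ho3}. Section~\ref{sec-almost} stays within that circle of ideas. Second, Cosner \cite{Cosner} and Krupchyk, Seiler and Tuomela \cite{KST} showed that Douglis--Nirenberg weights can be removed by passing to equivalent, in general overdetermined, differential systems. There the weights are given at the outset. Third, in the analytic category there are the determinant of Sato and Kashiwara \cite{SK}, which is the model for Section~\ref{sec-order}, and index theorems in which the symbol class is defined through good filtrations \cite{BM,SS,BNT}. These constructions rest on Noetherian properties that the rings considered here lack. Our algebraic plan is that of the d\'evissage and resolution theorems of $K$-theory \cite{Quillen}, and Sections~\ref{sec-division} and~\ref{sec-modules} supply the substitutes for coherence and for Hilbert's syzygy theorem. Finally, we obtain no explicit bound for $N$, we do not decide when the small change of type can be avoided, and we do not treat the endpoint $\rho=\delta$.

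\section{Almost ellipticity}\label{sec-almost}

Let $\Y$ be a closed connected Riemannian manifold of dimension $q$. All bundles carry Hermitian metrics. Fix $c\in[1/2,1)$, and for $0<\kappa\le1-c$ put
\[
S^m_\kappa=S^m_{c+\kappa,c-\kappa},\qquad
\Psi^m_\kappa=\Psi^m_{c+\kappa,c-\kappa},\qquad
\Psi=\bigcup_{m,\kappa}\Psi^m_\kappa .
\]
Every pair $(\rho,\delta)$ with $1-\rho\le\delta<\rho\le1$ arises from some $c$ and $\kappa$. We speak of symbols and operators of \emph{type} $\kappa$. The classes grow as $\kappa$ decreases.

We use the standard calculus \cite{Ho67,Shubin}. Locally, a composition has the symbol
\begin{equation}\label{Leibniz}
p\lp p'\sim\sum_\alpha\frac1{\alpha!}\,\partial_\eta^\alpha p\,D_y^\alpha p',
\end{equation}
in which the term with index $\alpha$ gains $2\kappa|\alpha|$ orders. The principal symbol of $P\in\Psi^m_\kappa$ is defined modulo $S^{m-2\kappa}_\kappa$. We let $\sigma(P)$ be the representative obtained from a fixed atlas and partition of unity.

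A \emph{parametrix} is a two-sided inverse modulo $\Psi^{-\infty}$ that belongs to $\Psi$. A \emph{family} is a continuous map $t\mapsto P_t$ from $[0,1]$ to some $\Psi^m_\kappa$. Symbols that are bounded in $S^m_\kappa$ and pointwise continuous in $t$ are continuous in $S^{m+\eps}_\kappa$ for every $\eps>0$, so they define families. A \emph{homotopy} is a family $P_t$ with a family of parametrices $Q_t$ such that both remainders are continuous in $\Psi^{-\infty}$. The index on smooth sections,
\[
\ind(P_t)=\tr(1-Q_tP_t)-\tr(1-P_tQ_t),
\]
is then constant. We call $P$ and $P'$ \emph{stably homotopic} if, for some bundles $F$ and $F'$, the operators $P\oplus1_F$ and $P'\oplus1_{F'}$ are homotopic after their domain bundles and their range bundles have been identified by isomorphisms.

\begin{lemma}\label{Interpolation}
If $p\in S^m_\kappa$ and $p=O(\br^s)$, then $p\in S^{s+\eps}_\kappa\cap S^s_{\kappa'}$ for all $\eps>0$ and $\kappa'<\kappa$, with uniform bounds if the hypotheses hold uniformly.
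\end{lemma}
\begin{proof}
Rescale to the unit ball an ellipsoid about $(y,\eta)$ whose axes are small multiples of $\br^{\kappa-c}$ in $y$ and of $\br^{\kappa+c}$ in $\eta$. The resulting function $f$ is $O(\br^m)$ in every $C^J$ and $O(\br^s)$ in $C^0$. The inequality
\begin{equation}\label{Landau}
\|f\|_{C^j}\le C_J\|f\|_{C^0}^{1-j/J}\|f\|_{C^J}^{j/J}
\end{equation}
with $J$ large gives $p\in S_\kappa^{s+\eps}$. For derivatives of positive order the loss $\eps$ can be absorbed by lowering the type.
\end{proof}

\begin{definition}
Let $0\le\eps<\kappa/3$. An operator $P\in\Psi^\eps_\kappa$ is \emph{almost elliptic}, with loss $\eps$, if $\sigma(P)$ is invertible for large $|\eta|$ and $\sigma(P)^{-1}=O(\br^\eps)$. It then defines a class $[\sigma(P)]\in K(T^*\Y)$. For $\eps=0$ this is ellipticity of order zero.
\end{definition}

If $P$ and a parametrix $Q$ both lie in $\Psi^\eps_\kappa$ with $\eps<\kappa/3$, then $P$ is almost elliptic, because $\sigma(P)\sigma(Q)-1$ and $\sigma(Q)\sigma(P)-1$ have negative order.

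\begin{lemma}\label{AlmostElliptic}
Let $P\in\Psi^\eps_\kappa$ be almost elliptic with loss $\eps$.
\begin{enumerate}[(a)]
\item $P$ has a parametrix in $\Psi^\eps_{\kappa-2\eps}$. A uniformly almost elliptic family is a homotopy, with parametrices bounded in that class.
\item $P$ is homotopic to a classical elliptic operator of order zero with the same class in $K(T^*\Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p=\sigma(P)$. Repeated use of $\partial p^{-1}=-p^{-1}(\partial p)p^{-1}$ gives $p^{-1}\in S^\eps_{\kappa-2\eps}$ for large $|\eta|$. Its quantization inverts $P$ up to order $6\eps-2\kappa<0$, and the asymptotic Neumann series proves (a).

Let $p$ be invertible for $|\eta|\ge R\ge1$. There put $p_t(y,\eta)=p(y,\zeta)$ with $\zeta=(R/|\eta|)^t\eta$. We have $R\le|\zeta|\le|\eta|$ and $|\partial_y^\alpha\partial_\eta^\beta\zeta|\le C|\zeta||\eta|^{-|\beta|}$. Since $0\le1-(c+\kappa)\le c-\kappa$, the chain rule shows that $p_t$ is bounded in $S^\eps_\kappa$. Moreover $p_t^{-1}=O(\br^\eps)$ uniformly, and $p_1$ is homogeneous of degree zero. Quantize these symbols, after excision, and join $P$ linearly to the quantization of $p_0$. Now (b) follows from (a).
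\end{proof}

\begin{definition}
An \emph{order function} is a real symbol $\mu\in S^0_\kappa(T^*\Y)$ of some type $\kappa$. Two order functions are \emph{equivalent}, $\mu\sim\mu'$, if $(\mu-\mu')\log\br$ is bounded.
\end{definition}

The quotients $\br^{-\mu}\partial_y^\alpha\partial_\eta^\beta\br^\mu$ obey the bounds for the derivatives of a symbol in $S^0_{\kappa'}$, for every $\kappa'<\kappa$. Quantizing $\br^\mu$ therefore gives an operator of every such type whose local symbols are $\br^\mu(1+r)$, with $r$ of negative order. Operators of this form are closed under adjoints, and their order functions add under composition. In particular they have parametrices. Taking the self-adjoint part and adding the projection onto its kernel, we obtain an operator $\Lambda^\mu$ of this form that is invertible in $\Psi$. For constant $s$ we take $\Lambda^s=(1+\nabla^*\nabla)^{s/2}$, on any bundle.

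\begin{lemma}\label{GramSchmidt}
Let $0<17\eps\le\min\{\kappa',\kappa-\kappa'\}$, and let $P\in\Psi^\eps_\kappa(\Y;E,\C^N)$ be almost elliptic with loss $\eps$. Then \eqref{NF} holds with $F=0$, with factors of type $\kappa'$, and with $\br^\mu=|\det\sigma(P)|$ for large $|\eta|$.
\end{lemma}
\begin{proof}
We work with large $|\eta|$. Let $p_i$ be the rows of $p=\sigma(P)$, let $p_{<i}$ consist of the first $i-1$ rows, and let $H_i=p_{<i}p_{<i}^*$. Then $H_i^{-1}=O(\br^{2\eps})$, so $H_i^{-1}\in S^{2\eps}_{\kappa-4\eps}$. The rows
\[
r_i=p_i-p_ip_{<i}^*H_i^{-1}p_{<i}
\]
are orthogonal and satisfy $C^{-1}\br^{-\eps}\le|r_i|\le C\br^\eps$. They form the matrix $\ell p$, where $\ell\in S^{4\eps}_{\kappa-4\eps}$ is lower triangular with unit diagonal. By the chain rule, $|r_i|=\br^{\mu_i}$ with order functions $\mu_i$ of type $\kappa-16\eps$.

Quantize $\ell$ to a triangular matrix $U_1$ with unit diagonal. This is a product of elementary matrices. The principal symbol of $\diag(\Lambda^{\mu_1},\dots,\Lambda^{\mu_N})^{-1}U_1P$ is unitary up to a term of negative order. By Lemma~\ref{Interpolation} this operator is elliptic of order zero and type $\kappa'$. For invertible $W$ the matrix $\diag(W,W^{-1})$ is a product of elementary matrices, so all the $\Lambda^{\mu_i}$ can be moved to the first diagonal position. Their product is $\Lambda^\mu$, $\mu=\sum\mu_i$, times an elliptic operator of order zero.
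\end{proof}

\section{Division in the local calculus}\label{sec-division}

Put $d=2q$. Let $\Pol_n$ be the space of polynomials of degree at most $n$ in $w=(w',w'')\in\R^q\times\R^q$, and let $\|\cdot\|$ be the $L^2$ norm on the unit ball. Consider the associative products
\[
f\lp_hg=\sum_\alpha\frac{h^{|\alpha|}}{\alpha!}\,\partial_{w''}^\alpha f\,D_{w'}^\alpha g,\qquad0\le h\le1 .
\]
The point of the next proposition is that nothing depends on the size of the coefficients of $B$.

\begin{proposition}\label{Division}
Given $k$ and $L$, there are $n_0$ and constants $C_n$, $n\ge n_0$, with the following property. Let $0\le h\le1$, let $B$ be a $k\times k$ matrix over $\Pol_L$, and put $\|u\|_B^2=\|u\|^2+\|B\lp_hu\|^2$. Then every $u\in\Pol_n^k$ can be written as
\begin{equation}\label{Decomposition}
u=\sum_{|\alpha|\le n-n_0}v_\alpha\lp_hw^\alpha,\qquad v_\alpha\in\Pol^k_{n_0},
\end{equation}
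with $\|v_\alpha\|_B\le C_n\|u\|_B$.
\end{proposition}
\begin{proof}
Let $\mathfrak X$ be the set of all $(h,V_0,V_1,\dots)$ such that $0\le h\le1$, each $V_n$ is a subspace of $\Pol_{n+L}^{2k}$ of dimension $k\dim\Pol_n$, and $V_n\lp_h\Pol_1\subset V_{n+1}$. A product of spaces means the span of the products of their elements. The set $\mathfrak X$ is closed in a product of an interval and Grassmannians, hence compact. By associativity, the graphs $V_n=\{(u,B\lp_hu):u\in\Pol_n^k\}$ define a point of $\mathfrak X$.

Order the monomials $w^\alpha e_i$, $1\le i\le2k$, first by degree and then lexicographically. With a point of $\mathfrak X$ associate the subset
\[
I=\{(n+L-|\alpha|,\alpha;i):n\ge0,\ w^\alpha e_i\text{ is a leading monomial of }V_n\}
\]
of $\N_0^{d+1}\times\{1,\dots,2k\}$. It has exactly $\dim V_n$ elements of degree $n+L$, and none of degree less than $L$. It is stable under addition of $\N_0^{d+1}$, because $V_n\subset V_{n+1}$ and because $v\lp_hw_j$ equals $vw_j$ up to terms of lower degree.

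Only finitely many sets have these properties (compare \cite{Maclagan}). Indeed, they form a compact space in the topology of pointwise convergence. By Dickson's lemma each of them is generated by finitely many elements. Any other such set containing these generators contains the first set, and is equal to it by counting. So the compact space is discrete.

Choose $n_0$ so that all these sets are generated in degrees at most $n_0+L$. For $n\ge n_0$ the subspace $V_n\lp_h\Pol_1$ of $V_{n+1}$ then has the same leading monomials as $V_{n+1}$, and the two are equal. Hence multiplication $V_{n_0}\otimes\Pol_{n-n_0}\to V_n$ is a surjective map of vector bundles over $\mathfrak X$. By compactness it has a uniformly bounded right inverse. Apply this to the graphs.
\end{proof}

We transfer this to symbols. Fix $0<\kappa_0<1-c$, a chart $\Omega$, and a compact set $K\subset\Omega$. About a point $z=(y,\eta)$ with $y\in K$ and $\lambda=\br$ large, introduce coordinates $w$ by
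\begin{equation}\label{Coordinates}
w\mapsto(y+\lambda^{\kappa_0-c}w',\ \eta+\lambda^{\kappa_0+c}w'').
\end{equation}
They turn $\lp$ into $\lp_h$ with $h=\lambda^{-2\kappa_0}$. Let $B_z(r)$ be the ball $|w|<r$, and let $T^n_zf$ be the Taylor polynomial of degree $n$ at $z$. For $0\le\tau<1-c-\kappa_0$ we write $f=O_\tau(s)$ if
\[
|\partial_w^\alpha f|\le C_\alpha\lambda^{s-\tau|\alpha|}\quad\text{on }B_z(3\lambda^\tau)
\]
for all $\alpha$, uniformly in $z$ and in the parameter $t$. A polynomial $v\in\Pol_n$ with $\|v\|\le\lambda^s$ is $O_\tau(s+n\tau)$. If $f=O_\tau(s)$ and $g=O_\tau(s')$, the term with index $\alpha$ in $f\lp g$ is $O_\tau(s+s'-2\kappa_0|\alpha|)$. For $f\in S^s_{\kappa_0+\theta}$ we have $\partial_w^\alpha f=O(\lambda^{s-\theta|\alpha|})$, and Taylor's formula gives
\begin{equation}\label{Taylor}
f=O_\tau(s),\qquad f-T^n_zf=O_\tau(s-n\theta/2)\qquad(0\le\tau\le\theta/2).
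\end{equation}
Note that the sum \eqref{Leibniz} is finite when one factor is a polynomial.

\begin{lemma}\label{SymbolDivision}
Let $b$ be a family of $k\times k$ symbols in $S^m_{\kappa_0+\theta}$, $\theta>0$. For polynomials $v$ put $\|v\|_z^2=\|v\|^2+\|b\lp v\|^2$, computed in the coordinates at $z$. There are $n_0$ and $M$, depending only on $q,k,m,\theta$, such that:
\begin{enumerate}[(a)]
\item If $v\in\Pol^k_{n_0}$, $\|v\|_z\le1$, and $0\le\tau\le\theta/2$, then $v$ and $b\lp v$ are $O_\tau(M\tau)$.
\item Every $u\in\Pol_n^k$, $n\ge n_0$, has a decomposition \eqref{Decomposition} with $\|v_\alpha\|_z\le C_n\|u\|_z$, uniformly in $z$ and $t$. If $u$ is continuous in $t$, so are the $v_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $L$ with $L\theta/2\ge m$ and let $B=T^L_zb$. By \eqref{Taylor}, $(b-B)\lp v=O_\tau(n\tau)$ for $v\in\Pol_n^k$ with $\|v\|\le1$. For $\tau=0$ this shows that $\|\cdot\|_z$ and $\|\cdot\|_B$ are uniformly equivalent on each $\Pol^k_n$. Proposition~\ref{Division} now gives (b); for continuity take the decomposition that minimizes $\sum\|v_\alpha\|_z^2$. In (a), $B\lp v$ is a polynomial of bounded norm and degree at most $L+n_0$, so we may take $M=L+n_0$.
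\end{proof}

To patch local constructions we use the usual coverings for a slowly varying metric \cite[Section 18.4]{Ho3}. Let $0<\tau<1-c-\kappa_0$. On $B_z(C\lambda^\tau)$ the ratio $\br/\lambda$ tends to $1$ and the variation of $y$ tends to $0$ as $\lambda\to\infty$. For large $R$, a maximal separated subset of $K\times\{|\eta|\ge R\}$ therefore gives a \emph{$\tau$-net}: points $z_i$ such that the balls $B_{z_i}(\lambda_i^\tau)$ cover this set and each $B_{z_i}(3\lambda_i^\tau)$ meets a bounded number of the others. The indices fall into finitely many classes within which the larger balls are disjoint.

Fix $\chi\in C_c^\infty(|w|<3)$ with $0\le\chi\le1$ and $\chi=1$ for $|w|\le2$, and put $\chi_i=\chi(w/\lambda_i^\tau)$ in the coordinates at $z_i$. The functions $\chi_i\prod_{j<i}(1-\chi_j)$ are $O_\tau(0)$ and form a partition of unity on $K\times\{|\eta|\ge R\}$. A sum of functions that are $O_\tau(s)$ and supported in the respective balls $B_{z_i}(3\lambda_i^\tau)$ belongs to $S^s_{\kappa_0+\tau}$.

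\section{Modules over the global calculus}\label{sec-modules}

Let $\A=\A_{\kappa_0}$ be the ring of families of scalar operators of some type $\kappa>\kappa_0$, modulo the families that are continuous in $\Psi^{-\infty}$. It is essential that $\kappa$ may depend on the element. Families of operators from functions to sections of $E$ give in the same way a finitely generated projective right $\A$-module $\A(E)$. Homomorphisms $\A(E_1)\to\A(E_2)$ are given by families of operators from $E_1$ to $E_2$.

Let $\ord A$ be the infimum of the numbers $s$ such that $A$ is a family in $\Psi^s_\kappa$ for some $\kappa>\kappa_0$. By Lemma~\ref{Interpolation}, $\ord A\le s$ as soon as the local symbols are $O(\br^s)$ uniformly in $t$, and $\ord A=-\infty$ only for $A=0$. We have
\[
\ord(A+B)\le\max\{\ord A,\ord B\},\qquad\ord AB\le\ord A+\ord B,
\]
and $1-R$ is invertible if $\ord R<0$.

\begin{definition}
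A \emph{module} is a direct summand $X$ of some $\A(E)$, with the function $\ord$ inherited from $\A(E)$. No bound is imposed on the order of a projection onto $X$. An \emph{$\eps$-cover} of $X$ is a homomorphism $G:\A^l\to X$ with $\ord G<0$ such that every $u\in X$ equals $Ga$ for some $a$ with $\ord a\le\ord u+\eps$.
\end{definition}

Since $X$ is projective, a cover splits and its kernel is again a module.

\begin{proposition}\label{Covers}
Every module has an $\eps$-cover for every $\eps>0$.
\end{proposition}
\begin{proof}
Embed $E$ in a trivial bundle and write $X=e\A^k$, where the idempotent $e$ is a family in $\Psi^m_{\kappa_0+\theta}$ with $m\ge0$ and $\theta>0$. Take $n_0$ and $M$ from Lemma~\ref{SymbolDivision}, and fix $0<\tau\le\theta/2$ with $(2M+3)\tau<\min\{\eps,\kappa_0\}$. We first construct a matrix $G$ with columns in $X$ and $\ord G\le M\tau$ such that for each $u\in X$ with $\ord u<0$ there is $a$ with
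\begin{equation}\label{OneStep}
\ord a\le(M+1)\tau,\qquad\ord(u-Ga)\le-\kappa_0 .
\end{equation}
Multiply $u$ on the right by a partition of unity on $\Y$. Since the columns constructed for different charts can be put together, it suffices to treat $u$ whose symbol is supported over a fixed compact set $K$ in a chart $\Omega$. Let $b$ be the symbol of $e$ there.

\emph{The generators.} Choose a $\tau$-net $z_i$. Orthonormalize the monomial basis of $\Pol^k_{n_0}$ with respect to $\|\cdot\|_{z_i}$. This gives bases $(v_{ij})_j$ that are continuous in $t$. For each class $J$ of indices with disjoint balls, and each $j$, quantize the symbol $\sum_{i\in J}v_{ij}\lp\chi_i$, which has type $\kappa_0+\tau$, and multiply on the left by $e$. These finitely many elements of $X$ are the columns of $G$.

Let $g_{Jj}$ be their symbols. Outside the balls of the class $J$ they are $O(\br^{-\infty})$. On the ball with index $i\in J$, associativity gives $g_{Jj}\sim(b\lp v_{ij})\lp\chi_i$, uniformly in $i$. Lemma~\ref{SymbolDivision}(a) therefore yields $\ord G\le M\tau$, and
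\begin{equation}\label{Generator}
g_{Jj}=b\lp v_{ij}+O(\lambda_i^{-\infty})\quad\text{on }B_{z_i}(2\lambda_i^\tau),\ i\in J .
\end{equation}

\emph{Approximate lifting.} Denote the symbol of $u$ by the same letter. Then $u\in S^0_{\kappa_0+\theta'}$ for some $0<\theta'\le\theta$, and $b\lp u=u$ modulo $S^{-\infty}$. Choose $n\ge n_0$ with $n\theta'/2\ge m+1$, and then $0<\tau'\le\theta'/2$ with $n\tau'<\tau$. For large $z$ over $K$ put $u^z=T^n_zu$. By \eqref{Taylor},
\begin{equation}\label{Reproduce}
b\lp u^z=u+O_{\tau'}(-1).
\end{equation}
In particular $\|u^z\|_z\le C$. By Lemma~\ref{SymbolDivision}(b), $u^z=\sum v_\alpha\lp w^\alpha$ with $v_\alpha\in\Pol^k_{n_0}$ and $\|v_\alpha\|_z\le C$.

Pick $i$ with $z\in B_{z_i}(\lambda_i^\tau)$, and let $J$ be its class. For large $\lambda$ we have $B_{z_i}(1)\subset B_z(3\lambda^\tau)$, so $\|v_\alpha\|_{z_i}\le C\lambda^{M\tau}$ by Lemma~\ref{SymbolDivision}(a). Expanding the $v_\alpha$ in the basis $v_{ij}$, we obtain
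\[
u^z=\sum_jv_{ij}\lp a^z_j,\qquad a^z_j\in\Pol_n,\quad a_j^z=O_{\tau'}((M+1)\tau).
\]
For large $\lambda$ we also have $B_z(3\lambda^{\tau'})\subset B_{z_i}(2\lambda_i^\tau)$. On the smaller ball, \eqref{Reproduce} and \eqref{Generator} give
\[
u=\sum_j(b\lp v_{ij})\lp a_j^z+O(\lambda^{-1})=\sum_jg_{Jj}\,a^z_j+O(\lambda^{-\kappa_0}),
\]
because the higher terms of the products are $O(\lambda^{(2M+1)\tau-2\kappa_0})$.

Extend $(a^z_j)_j$ by zero components for the other classes. Let $z$ run through a $\tau'$-net, and patch these vectors with the associated partition of unity. The result is a symbol $a$, bounded in $S^{(M+1)\tau}_{\kappa_0+\tau'}$ and continuous in $t$, with $u-ga=O(\br^{-\kappa_0})$. Here $g$ is the symbol of $G$. Since also $g\lp a-ga=O(\br^{-\kappa_0})$, we have \eqref{OneStep}.

\emph{Exact lifting.} Let $0\ne u\in X$. Apply \eqref{OneStep} to $u\Lambda^{-s}$ with $s=\ord u+\tau$, and iterate. After finitely many steps $u=Ga+r$, where $\ord a\le\ord u+(M+2)\tau$ and $r\in X$ has order as low as we please. For the columns of $e$ this gives $e=GS_0+R$ with $eR=R$ and $\ord R<0$. Hence $e=GS$ with $S=S_0(1-R)^{-1}$. For general $u$ we now have $u=G(a+Sr)$, and $Sr$ has arbitrarily low order. Thus $G\Lambda^{-(M+1)\tau}$ is an $\eps$-cover.
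\end{proof}

The next proposition takes the place of the syzygy theorem. Its constants depend only on the dimension, and not on $X$ or on the sizes of the matrices.

\begin{proposition}\label{Syzygy}
Let $\gamma=2^{d+2}\eps<\kappa_0/6$ and $0<\kappa'<\kappa_0-4\gamma$. Let $G_1$ be an $\eps$-cover of a module $X$, and let $G_{j+1}$ be an $\eps$-cover of $\ker G_j$ for $1\le j\le d+1$. Then, over the larger ring $\A_{\kappa'}$, the module $\ker G_{d+1}$ is the range of an idempotent $\Pi$ with $\ord\Pi\le2\gamma$.
\end{proposition}
\begin{proof}
Let $g_j$ be the symbol of $G_j$ in a chart. We claim that over compact sets, for large $|\eta|$ and all $t$,
\begin{equation}\label{Gap}
|g_{d+1}v|+|g_{d+2}^*v|\ge\br^{-\gamma}|v| .
\end{equation}
Suppose this fails at $(t_\nu,z_\nu)$ for unit vectors $v_\nu$, where $\lambda_\nu\to\infty$. We may assume $\lambda_{\nu+1}\ge2\lambda_\nu$.

For a sequence $a=(a_\nu)$ of polynomials of bounded degree write $a\prec s$ if $\|a_\nu\|=O(\lambda_\nu^s)$. Let $\hat g_j$ be the sequence of Taylor polynomials of $g_j$ at $z_\nu$, for $t=t_\nu$, in the coordinates \eqref{Coordinates}. Take their degree $L$ so large that the error in \eqref{Taylor} is $O_\tau(-1)$. In what follows polynomials are multiplied pointwise. We have $\hat g_j\prec0$, and $\hat g_j\hat g_{j+1}\prec-\gamma$ because $G_jG_{j+1}=0$.

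For $0\le r\le d$ put $\beta_r=2^{d+1-r}\eps$, and restrict all polynomials to $w_{r+1}=\dots=w_d=0$. We prove by descending induction on $r$ that, for $d+1-r\le j\le d+1$ and all $s$,
\begin{equation}\label{Exact}
a\prec s,\ \ \hat g_ja\prec s-\gamma\ \Longrightarrow\
a-\hat g_{j+1}a'\prec s-\gamma+\beta_r\ \text{ for some }a'\prec s+\beta_r .
\end{equation}

Let $r=d$. We may take $s=0$. Let $n$ bound the degrees of the $a_\nu$, and let $A$ have the symbol
\[
\sum_\nu\psi_\nu(t)\,\chi(w/\lambda_\nu^\tau)\,a_\nu(w),
\]
each term being written in the coordinates at $z_\nu$. Here $0\le\psi_\nu\le1$ is continuous and $\psi_\nu(t_\nu)=1$. At $t=t_\nu$ we have $g_ja_\nu=O(\lambda_\nu^{-\gamma+(L+n)\tau})$ on $B_{z_\nu}(3\lambda_\nu^\tau)$. Choose the support of $\psi_\nu$ so small that this persists on it. For small $\tau>0$ we get $\ord A<\eps/2$ and $\ord G_jA<-\gamma+\eps/2$.

Since $G_j$ is an $\eps$-cover of its range, $G_jA=G_jR$ with $\ord R<-\gamma+3\eps/2$. Then $A-R\in\ker G_j$, so $A-R=G_{j+1}A'$ with $\ord A'<3\eps/2$. Restrict the symbols in this identity to $t=t_\nu$ and $B_{z_\nu}(1)$. Replacing composition by the pointwise product costs $O(\lambda_\nu^{2\eps-2\kappa_0})$. So the Taylor polynomials of the symbol of $A'$, of a high fixed degree, serve as $a'$.

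Assume \eqref{Exact} for some $r\ge1$, and let $j\ge d+2-r$. Let $a$ be independent of $w_r$ and satisfy the hypothesis of \eqref{Exact} on $w_r=0$. In $r$ variables we then have $\hat g_ja-w_rf\prec s-\gamma$ for some $f\prec s$. Multiplying by $\hat g_{j-1}$ and dividing by $w_r$ gives $\hat g_{j-1}f\prec s-\gamma$. By \eqref{Exact} for $j-1$, there is $f'\prec s+\beta_r$ with $f-\hat g_jf'\prec s-\gamma+\beta_r$. Thus $a-w_rf'$ satisfies the hypothesis of \eqref{Exact} for $j$, with $s+\beta_r$ in place of $s$. Apply \eqref{Exact} and set $w_r=0$. As $\beta_{r-1}=2\beta_r$, the induction is complete.

Now take $r=0$, $j=d+1$, $s=0$ and $a=(v_\nu)$. Since $\beta_0=\gamma/2$, we obtain vectors $a'_\nu=O(\lambda_\nu^{\gamma/2})$ with $v_\nu-g_{d+2}a'_\nu\to0$, the symbol being evaluated at $(t_\nu,z_\nu)$. Hence
\[
1=\langle a'_\nu,g_{d+2}^*v_\nu\rangle+o(1)=o(1).
\]
This contradiction proves \eqref{Gap}.

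Put $H_1=G_{d+1}^*G_{d+1}$ and $H_2=G_{d+2}G_{d+2}^*$. By \eqref{Gap}, $H=H_1+H_2$ is uniformly almost elliptic of type $\kappa_0$ with loss $2\gamma$. By Lemma~\ref{AlmostElliptic} it has an inverse of order at most $2\gamma$ over $\A_{\kappa'}$. Because $H_1H_2=H_2H_1=0$, this inverse commutes with $H_2$. So $\Pi=H_2H^{-1}$ maps into $\ker G_{d+1}$ and is the identity there. Since the covers split, forming this kernel commutes with the extension of the ring.
\end{proof}

\section{Row reduction}\label{sec-row}

Recall that for a ring $R$ the group $K_1(R)$ is the quotient of $\bigcup_NGL_N(R)$ by the subgroup generated by the elementary matrices. An automorphism $\phi$ of a finitely generated projective module has a class $[\phi]\in K_1(R)$. This class is additive under composition and direct sums and invariant under conjugation by isomorphisms. It vanishes for block triangular matrices with identity diagonal \cite[Section III.1]{Weibel}.

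In this section $P$ is a homotopy that is of type $\kappa>\kappa_0$ together with its parametrices. It thus defines an isomorphism $P:\A(E_1)\to\A(E_2)$. A single operator is regarded as a constant family.

\begin{definition}
A \emph{model} of $P$ with loss $\beta$ is a module $X$ with an isomorphism $\Phi:\A(E_1)\oplus X\to\A(E_2)\oplus X$ such that $\Phi$ and $\Phi^{-1}$ raise the order of every element by at most $\beta$, and $[(P\oplus1_X)^{-1}\Phi]=0$ in $K_1(\A)$.
\end{definition}

\begin{lemma}\label{FirstModel}
$P$ has a model with loss $\eps$ for every $\eps>0$.
\end{lemma}
\begin{proof}
Let $m>0$ bound the orders of $P$ and $P^{-1}$, and choose an even $n$ with $m/(n+1)\le\eps$. For $0\le i\le n+1$ put $s_i=im/(n+1)$ and
\[
\iota_i:\A(E_1)\to\A(E_1\oplus E_2),\qquad\iota_iu=(\Lambda^{-s_i}u,\ \Lambda^{s_i-m}Pu).
\]
Each $\iota_i$ has a left inverse, so its range $X_i$ is a module. We have $\ord\iota_0u=\ord u$ and $\ord\iota_{n+1}u=\ord Pu$, while $\ord\iota_iu$ and $\ord\iota_{i+1}u$ differ by at most $\eps$. Let $X=X_1\oplus\dots\oplus X_n$ and
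\[
\Phi(u_0,\iota_1u_1,\dots,\iota_nu_n)=(Pu_n,\iota_1u_0,\dots,\iota_nu_{n-1}).
\]
Then $\Phi^{\pm1}$ raise orders by at most $\eps$. The automorphism $(P\oplus1)^{-1}\Phi$ is conjugate to the cyclic permutation of $n+1$ copies of $\A(E_1)$. This permutation is even, hence a product of commutators, and its class is zero.
\end{proof}

The next lemma is Schanuel's lemma with control of the orders.

\begin{lemma}\label{Schanuel}
Let $(X,\Phi)$ be a model of $P$ with loss $\beta\ge\eps$, and let $G:\A^l\to X$ be an $\eps$-cover. Then $\tilde P=P\oplus1_{\C^l}$ has a model $(\ker G,\Phi')$ in which $\Phi'$ and its inverse are restrictions of operators of order at most $4\beta$.
\end{lemma}
\begin{proof}
Put $C_j=\A(E_j)\oplus\A^l$ and $\pi_j=1\oplus G:C_j\to\A(E_j)\oplus X$. Both maps have kernel $X'=\ker G$. The $C_j$ are summands of free modules by maps of order zero. Lifting the images of generators, we therefore find $A_1:C_1\to C_2$ and $A_2:C_2\to C_1$ of order at most $2\beta$ with $\pi_2A_1=\Phi\pi_1$ and $\pi_1A_2=\Phi^{-1}\pi_2$. On $C_1\oplus C_2$ let
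\[
\Theta=\begin{pmatrix}1&0\\A_1&1\end{pmatrix}\begin{pmatrix}1&-A_2\\0&1\end{pmatrix},\qquad
Z=\begin{pmatrix}0&\tilde P^{-1}\\-\tilde P&0\end{pmatrix}.
\]
The matrix $Z$ is a product of three triangular matrices with identity diagonal and off-diagonal entries $\tilde P^{-1},-\tilde P,\tilde P^{-1}$. Hence $[Z\Theta]=0$.

We have $(0,\pi_2)\Theta=(\Phi\pi_1,0)$. So $\Theta$ maps $X'\oplus C_2$ onto $C_1\oplus X'$, and
\[
(\pi_1,0)Z\Theta=(P\oplus1_X)^{-1}\Phi\,(\pi_1,0).
\]
A splitting of $G$ thus makes $Z\Theta$ block triangular, with diagonal blocks $\Xi=Z\Theta|_{X'\oplus C_2}$ and $(P\oplus1_X)^{-1}\Phi$. It follows that $[\Xi]=0$.

Define $\Phi':C_1\oplus X'\to X'\oplus C_2\cong C_2\oplus X'$ by $\Phi'(x,x')=\Theta^{-1}(-x,x')$. Then $\Phi'=\Xi^{-1}(\tilde P\oplus1_{X'})$, so $(\tilde P\oplus1_{X'})^{-1}\Phi'$ has class zero. Finally, $\ord\Theta^{\pm1}\le4\beta$.
\end{proof}

\begin{theorem}[Reduction Theorem]\label{Reduction}
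Let the homotopy $P$ and its parametrices be of type $\kappa$. Let $0<\kappa'<\kappa$ and $0<\eps'<\kappa'/3$.
\begin{enumerate}[(a)]
\item There are a bundle $F$, a trivialization of $E_2\oplus F$, and a product $U$ of families of elementary matrices of type $\kappa'$ such that $P'=U(P\oplus1_F)$ is uniformly almost elliptic of type $\kappa'$ with loss $\eps'$.
\item Suppose that near each endpoint $t_0\in\{0,1\}$ the family $P$ is constant, classical, and elliptic of order zero. Then one can arrange that $[\sigma(P'_{t_0})]=[\sigma(P_{t_0})]$ at both endpoints.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $\kappa_0\in(\kappa',\kappa)$, and let $\eps>0$ be small in terms of $q$, $\kappa_0$, $\kappa'$ and $\eps'$. Start with the model of Lemma~\ref{FirstModel}, and use Proposition~\ref{Covers} to choose $G_1,\dots,G_{d+2}$ as in Proposition~\ref{Syzygy}. Apply Lemma~\ref{Schanuel} $d+1$ times. We obtain a model $(\ker G_{d+1},\Phi)$ of a stabilization of $P$ in which $\Phi^{\pm1}$ are restrictions of operators of order at most $4^{d+1}\eps$.

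Pass to $\A_{\kappa'}$, take $\Pi$ from Proposition~\ref{Syzygy}, and put
\[
P'=\Phi\,(1\oplus\Pi)+0\oplus(1-\Pi).
\]
This is an operator between vector bundles. Its inverse is given by the same formula with $\Phi^{-1}$. Both have order at most $(4^{d+1}+2^{d+3})\eps<\eps'$, so $P'$ is uniformly almost elliptic. The class of $P'(P\oplus1)^{-1}$ in $K_1(\A_{\kappa'})$ is zero. After adding the identity on a further bundle, which makes the range trivial and of large rank, this automorphism is a product of elementary matrices. Choosing representatives of their entries gives $U$ and changes $P'$ by a smoothing family. This proves (a).

For (b) we follow the construction near $t_0$. Call an operator \emph{small} if for $t$ near $t_0$ it has order at most $C\eps$, where $C$ depends only on $q$. Call a module \emph{split} if near $t_0$ it is the range of a small idempotent $e$ over $\A$. For an automorphism $\phi$ of such a module with $\phi^{\pm1}e$ small, the operator $\phi e+1-e$ is almost elliptic at $t_0$. Let $\cl(\phi)\in K(T^*\Y)$ be the class of its symbol.

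Idempotents with a given range form an affine space. So $\cl(\phi)$ does not depend on $e$, even if $e$ is taken over $\A_{\kappa'}$. Symbols of small operators multiply up to $O(\br^{C\eps-2\kappa'})$, so $\cl$ is additive under composition, as it is under direct sums. It vanishes on small triangular $2\times2$ block matrices with identity diagonal, by linear homotopy. It is invariant under conjugation by an isomorphism $J$ that is small together with its inverse, since $\left(\begin{smallmatrix}0&J^{-1}\\J&0\end{smallmatrix}\right)$ conjugates $\phi\oplus1$ to $1\oplus J\phi J^{-1}$.

We claim that each of our models is split and satisfies $\cl((P\oplus1)^{-1}\Phi)=0$. In Lemma~\ref{FirstModel} put $r_i=\min\{s_i,m-s_i\}$. Near $t_0$ the map $J_i=\iota_i\Lambda^{r_i}$ has order zero and one of its components is elliptic, so it has a left inverse of order zero. Thus $X$ is split. Under the $J_i$, the automorphism $(P\oplus1)^{-1}\Phi$ becomes a permutation matrix times a diagonal matrix of powers $\Lambda^s$ with $|s|\le\eps$. Its symbol class is zero.

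In Lemma~\ref{Schanuel} let $X$ be split by $e$, and let $\psi(t)$ be a cutoff with small support that equals $1$ near $t_0$. Lifting $\psi e$ through $G$ gives a small $S$ with $GS=e$ near $t_0$. So $G$ has a small splitting there, and $\ker G$ is split by $1-SG$. The operators $\tilde P^{\pm1}$ are small near $t_0$ as well. The computation of $[\Xi]$ therefore applies to $\cl$. It uses the rules above a fixed number of times, and there are $d+1$ steps, so $C$ depends only on $q$. This proves the claim. For the last model, with $e=\Pi$, it gives $[\sigma(P'_{t_0})]=[\sigma(P_{t_0})]$.
\end{proof}

\section{The order of a system}\label{sec-order}

Let $\B=\Psi(\Y)/\Psi^{-\infty}(\Y)$, and let $\Wh(\Y)$ be the quotient of $K_1(\B)$ by the classes of elliptic matrices of order zero. The map $\mu\mapsto[\Lambda^\mu]\in\Wh(\Y)$ is additive. It vanishes if $\mu\sim0$, since $\Lambda^\mu$ is then elliptic of order zero.

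\begin{proposition}\label{Injective}
If $[\Lambda^\mu]=0$ in $\Wh(\Y)$, then $\mu\sim0$.
\end{proposition}
\begin{proof}
By hypothesis there is an identity of matrices over $\B$,
\begin{equation}\label{Relation}
\diag(\Lambda^\mu,1,\dots,1)=UP_0,
\end{equation}
with $U$ a product of elementary matrices and $P_0$ elliptic of order zero. Put $\omega=\br^\mu$. Suppose that $|\log\omega(z_\nu)|\to\infty$ for points $z_\nu$ over a compact part of a chart. Then $\lambda_\nu\to\infty$. Use the coordinates \eqref{Coordinates} at $z_\nu$ with $\kappa_0=0$, so that $\lp$ becomes $\lp_1$.

By a \emph{region} we mean an infinite set of indices $\nu$, a number $\theta>0$, and balls in $\R^d$ of radius $\lambda_\nu^\theta$ with arbitrary centers. A sequence $f=(f_\nu)$ of functions on these balls has order $m$ if $|\partial^\alpha f_\nu|\le C_\alpha\lambda_\nu^{m-\theta|\alpha|}$ for all $\alpha$. The sequences of finite order, modulo those of order $-\infty$, form a nonzero ring under the asymptotic sum $\lp_1$. Sequences of constants are central. Restriction to a subregion, with fewer indices and smaller balls, is a ring homomorphism.

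Call $f$ \emph{normal} if $f_\nu=\zeta_\nu(1+r_\nu)$, where $r$ has negative order and the $\zeta_\nu^{\pm1}$ are polynomially bounded constants. Normal elements are invertible and remain normal on subregions.

Every $f\ne0$ is normal on some subregion. Indeed, by \eqref{Landau} the numbers $\sup|f_\nu|$ are not $O(\lambda_\nu^{-\infty})$. Along a subsequence they are therefore $\lambda_\nu^{s+o(1)}$ with $s\in\R$, and there $f$ has order $s+\eps$ for every $\eps>0$, again by \eqref{Landau}. Choose $x_\nu$ with $|f_\nu(x_\nu)|\ge\frac12\sup|f_\nu|$. On balls of radius $\lambda_\nu^{\theta/2}$ that contain $x_\nu$ and lie in the original ones, $f_\nu/f_\nu(x_\nu)-1$ has order $2\eps-\theta/2$, which is negative for small $\eps$.

Start with the balls $|w|<\lambda_\nu^\theta$, where $\theta$ is smaller than all types occurring in \eqref{Relation}. On them the symbols of $\Lambda^\mu$ and $P_0$ have the form $\omega(z_\nu)(1+r)$ and $p_0(z_\nu)(1+r')$, with $r$ and $r'$ of negative order. Let $R_0$ be the countable ring generated by the entries of these four factors and of the elementary factors of $U$.

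Given a countable ring $R_j$ on a region and $0\ne f\in R_j$, pass to a subregion on which $f$ is normal. Let $R_{j+1}$ be generated by $f^{-1}$ and the restriction of $R_j$. By a diagonal enumeration we can arrange that every element of every $R_j$ is eventually treated or restricts to zero. The direct limit $D$ of the $R_j$ is then a skew field, and each of its nonzero elements is eventually normal.

Let $\Gamma$ be the direct limit, over our decreasing index sets, of the groups of sequences in $\C\setminus0$ modulo those tending to $1$. The map $f\mapsto(\zeta_\nu)$ is a homomorphism from $D^\times$ to this abelian group. Composing it with the Dieudonn\'e determinant \cite{Dieudonne} gives a homomorphism $\operatorname{Det}:GL_N(D)\to\Gamma$. It is trivial on elementary matrices, and on diagonal matrices it is the product of the values of the entries.

Gaussian elimination on $1+r'$ has pivots equal to $1$ up to negative order, so $\operatorname{Det}(1+r')=1$. The entries of $p_0(z_\nu)$ lie in a commutative subfield of constants, where $\operatorname{Det}$ is the ordinary determinant. Thus \eqref{Relation} gives $\omega(z_\nu)/\det p_0(z_\nu)\to1$ along a subsequence. Since $P_0$ is elliptic of order zero, this contradicts the choice of the $z_\nu$.
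\end{proof}

\begin{theorem}[Normal Form Theorem]\label{NormalForm}
Let $P\in\Psi(\Y;E_1,E_2)$ have a parametrix. Suppose both are of type $\kappa$, and let $0<\kappa'<\kappa$.
\begin{enumerate}[(a)]
\item There are a bundle $F$ with a trivialization of $E_2\oplus F$, a product $U$ of elementary matrices, an order function $\mu$, and an elliptic operator $P_0$ of order zero, all of type $\kappa'$, such that
\[
U\circ(P\oplus1_F)=\diag(\Lambda^\mu,1,\dots,1)\circ P_0 .
\]
\item The equivalence class $\mu(P)$ of $\mu$ depends only on $P$. It is additive under composition and direct sums.
\end{enumerate}
In particular, $\Wh(\Y)$ is isomorphic to the group of order functions modulo equivalence.
\end{theorem}
\begin{proof}
For (a), apply Theorem~\ref{Reduction}(a) with a type between $\kappa'$ and $\kappa$ and with small $\eps'$. Then apply Lemma~\ref{GramSchmidt}, whose condition on the loss does not involve $N$.

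For (b), take any bundle $F$ and any elliptic operator $A$ of order zero from $E_1\oplus F$ to $E_2\oplus F$. Such a pair exists by (a). The class of $(P\oplus1_F)A^{-1}$ in $\Wh(\Y)$ does not depend on $A$, and it is unchanged when $F$ is enlarged. So it depends only on $P$. It is additive under direct sums, and also under composition, because
\[
P'P(A'A)^{-1}=(P'A'^{-1})\cdot A'(PA^{-1})A'^{-1}.
\]
For $A=P_0$ it equals $[\Lambda^\mu]$. Now apply Proposition~\ref{Injective}.
\end{proof}

\section{Fredholm theory and the index}\label{sec-Fredholm}

If $R$ is invertible in $\Psi(\Y;E,E)$, let $H_R=R^{-1}L^2(\Y;E)$, with the norm $\|Ru\|_{L^2}$. The Sobolev spaces of \cite{KM} are of this form \cite[Theorem 7.2]{KM}. The next theorem shows that \eqref{NF} accounts for the Fredholm theory in all such spaces.

\begin{theorem}[Fredholm Theorem]\label{Fredholm}
For $P\in\Psi(\Y;E_1,E_2)$ the following are equivalent:
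\begin{enumerate}[(a)]
\item $P$ has a parametrix.
\item $P$ can be brought to the form \eqref{NF}.
\item $P\oplus1_F:H_{R_1}\to H_{R_2}$ is a bounded Fredholm operator for some $F$, $R_1$, $R_2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{NormalForm} shows that (a) implies (b). Given (b), we obtain (c) with $R_1=1$ and $R_2=\diag(\Lambda^\mu,1,\dots,1)^{-1}U$.

Assume (c). Then $A=R_2(P\oplus1)R_1^{-1}$ lies in some $\Psi^m_\kappa$ and is bounded and Fredholm in $L^2$. Let $p$ be a local symbol of $A$. For $z=(y,\eta)$ and a unit vector $v$ put
\[
u_z(x)=\lambda^{cq/2}\varphi(\lambda^c(x-y))e^{ix\eta}v,\qquad\varphi\in C_c^\infty(\R^q),\quad\|\varphi\|_{L^2}=1 .
\]
In the coordinates \eqref{Coordinates} with $\kappa_0=0$, the function $p-p(z)$ and each of its derivatives are bounded by $\lambda^{m-\kappa}$ times a polynomial in $w$. Hence
\[
\|Au_z-p(z)u_z\|_{L^2}=O(\lambda^{m-\kappa}),
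\]
and boundedness of $A$ gives $p(z)=O(1+\lambda^{m-\kappa})$. As long as $m\ge\kappa$, Lemma~\ref{Interpolation} allows us to replace $m$ by $m-\kappa/2$. So we may assume $m<\kappa$. Then $p$ is bounded and $A\in\Psi^0_{\kappa/2}$.

The $u_z$ tend weakly to zero as $\lambda\to\infty$. The Fredholm property therefore gives $|p(z)v|\ge C^{-1}$ for large $\lambda$, and the same holds for $A^*$. Thus $A$ is elliptic of order zero. Consequently $P\oplus1$ has a parametrix, whose upper left corner is a parametrix of $P$.
\end{proof}

\begin{theorem}[Index Theorem]\label{Index}
Let $P\in\Psi(\Y;E_1,E_2)$ have a parametrix. The class $[P]=[\sigma(P_0)]\in K(T^*\Y)$ given by \eqref{NF} depends only on $P$, and
\[
\ind(P)=\tind([P]).
\]
The class is additive under composition and direct sums, and it equals $[\sigma(P)]$ if $P$ is almost elliptic. Two operators with parametrices are stably homotopic if and only if their classes agree. Every pair of values of $\mu(P)$ and $[P]$ occurs.
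\end{theorem}
\begin{proof}
Elementary matrices are homotopic to the identity. By Theorem~\ref{Reduction}(a) and Lemma~\ref{AlmostElliptic}(b), $P$ is therefore stably homotopic to a classical elliptic operator $A$ of order zero.

If $A'$ is another such operator, then stabilizations of $A$ and $A'$ are joined by a homotopy, which we may take constant near the endpoints. Theorem~\ref{Reduction} replaces it by a uniformly almost elliptic family with the same symbol classes at the endpoints. The symbols of this family are invertible outside a fixed compact set, so $[\sigma(A)]=[\sigma(A')]$.

We may thus define $[P]=[\sigma(A)]$. This class is invariant under stable homotopy. It is additive because homotopies can be added and composed. It equals $[\sigma(P)]$ for almost elliptic $P$ by Lemma~\ref{AlmostElliptic}(b). The Atiyah--Singer theorem \cite{AS} for $A$ gives the index formula.

For large $n$ the operator $\Lambda^{\mu/n}$ is almost elliptic with class zero. Its $n$th power differs from $\Lambda^\mu$ by an elliptic factor whose symbol tends to $1$. So $[\Lambda^\mu]=0$ in $K(T^*\Y)$, and \eqref{NF} gives $[P]=[\sigma(P_0)]$.

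By the difference bundle description of the $K$-group of the ball bundle relative to the sphere bundle \cite[Section 2.6]{Atiyah}, $K(T^*\Y)$ is the group of stable homotopy classes of homogeneous elliptic symbols of degree zero. Quantizing such homotopies shows that operators with the same class are stably homotopic. The operators $\Lambda^\mu\oplus A$ realize all pairs of invariants.
\end{proof}

It remains to compute the two invariants for the systems of Krainer and Mendoza. In particular, their index theorem is a special case of Theorem~\ref{Index}. Here $c=(1+\delta)/2$.

\begin{proposition}
Let $P\in\Psi^m_{1,\delta}(\Y;(E_1,a_1),(E_2,a_2))$ be elliptic in the sense of \cite{KM}. Then $P$ has a parametrix, and
\[
\mu(P)\sim\operatorname{Re}\bigl(\tr(a_1+m)-\tr a_2\bigr).
\]
If $P$ has a twisted homogeneous principal symbol, then $[P]$ is the class of that symbol.
\end{proposition}
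\begin{proof}
By \cite[Theorems 6.5 and 6.8]{KM}, the twisted classes compose, twisted homogeneous principal symbols multiply, and elliptic elements have parametrices in the twisted calculus. Replacing $a_1$ by $a_1+m$, we may assume $m=0$.

Given $(E,a)$, quantize $|\eta|^{a(y)/n}$ in the $\delta$-admissible frames of \cite[Section 2]{KM} and patch. Call the result $R$. These frames are also admissible for $ja/n$, $0\le j\le n$. For $1\le j\le n$ the symbol is twisted homogeneous of degree zero with respect to $ja/n$ in the domain and $(j-1)a/n$ in the range. By \cite[Proposition 3.11]{KM}, $R$ is an elliptic element of each of the corresponding classes. So $R^n\in\Psi^0_{1,\delta}(\Y;(E,a),(E,0))$ is elliptic, and its principal symbol is the identity on $S^*\Y$.

For large $n$ the operator $R$ is also almost elliptic, with loss $O(1/n)$. The symbols $|\eta|^{ta/n}$ show that $[R]=0$, and Lemma~\ref{GramSchmidt}, applied to a stabilization, gives $\mu(R)\sim\operatorname{Re}\tr a/n$.

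Construct $R_j$ in this way for $(E_j,a_j)$, and let $Q_1$ be a parametrix of $R_1^n$. Then $R_2^nPQ_1$ is elliptic of order zero in the ordinary sense. If $P$ has a twisted homogeneous principal symbol, this operator has a homogeneous one with the same restriction to $S^*\Y$. Both assertions follow by additivity.
\end{proof}

\begin{example}\label{CircleExample}
Let $P$ be the operator \eqref{Circle}. Modulo $S^{-\infty}$, its symbol $p$ is the identity for $\eta<0$, while for $\eta>0$
\[
p=\begin{pmatrix}1&e^{iy}\eta\\\eta&1+e^{iy}(\eta^2+\eta)\end{pmatrix},\qquad\det p=1+e^{iy}\eta .
\]
The winding numbers of $\det p$ at the two ends differ by one, so $\tind([p])\ne0$. On the other hand $P$ is invertible and $[P]=0$. The reduction in Theorem~\ref{Index} therefore cannot be omitted.

Suppose that $P$ were elliptic in $\Psi^m_{1,\delta}(\Y;(\C^2,a_1),(\C^2,a_2))$. The estimates that define this class and its elliptic elements are even in $\eta$, and $P$ agrees with the identity for $\eta<0$. So the identity would be an elliptic element of the same class. Composing with its parametrix would put $P$ in $\Psi^0_{1,\delta}(\Y;(\C^2,a_1),(\C^2,a_1))$. This is an algebra contained in a single class $\Psi^{m'}_{1,\delta}$ \cite[Proposition 3.3]{KM}. That is impossible, because $P^n$ has order exactly $2n$.
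\end{example}

\end{document}
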